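\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Int}{\operatorname{Int}}

\title{A short proof of the error bounds for\\ penalized likelihood context tree estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Leonardi's bounds on the probabilities that a
penalized likelihood criterion underestimates or overestimates a context tree.
Both follow from one application of the Azuma--Hoeffding inequality, the only
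result used without proof. No mixing estimate is needed, so the summability
hypothesis on the continuity rates can be dropped. The exponent in the
overestimation bound also improves.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the main theorem of Leonardi \cite{L}. That
theorem concerns the penalized likelihood (PL) estimator of the context tree of
a process whose memory may be unbounded. It bounds the probability of
underestimation exponentially and that of overestimation sub-exponentially.

Context trees go back to Rissanen \cite{R} and were developed as statistical
models by B\"uhlmann and Wyner \cite{BW}. Csisz\'ar and Talata \cite{CT} proved
that the BIC estimator of the tree is strongly consistent, and gave a recursion
that computes it. The proof in \cite{L} combines this recursion with a
concentration bound for empirical entropies. That bound comes from an
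inequality of Galves and Leonardi \cite{GL}, which in turn rests on a
loss-of-memory estimate and on a moment inequality for weakly dependent
variables \cite{DD}.

The closest later treatment is due to Garivier and Leonardi \cite{GaL}. They
bound overestimation without mixing, through a self-normalized martingale
inequality. Their bound is strong for large penalties, but it carries a factor
$\log n$ and so does not imply the bound of \cite{L} for slowly growing ones.
For underestimation they still use the recursion and weak dependence
inequalities.

Mixing enters both proofs because frequencies are compared with stationary
probabilities. This comparison can be avoided. To rule out underestimation at a
node, it suffices that two of its extensions occur often and have different
empirical transition probabilities. We get both facts by centring each count at
the sum of its conditional probabilities given the whole past. The centred
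counts are martingales with bounded increments, and they control overestimation
as well.

The ingredients have precedents. This centring is used for other estimators by
Belloni and Oliveira \cite{BO}, Oliveira \cite{O}, and Alquier and Doukhan
\cite{AD}, who also pair it with a lower bound on the counts. Two extensions
are compared with each other in \cite{BO} and in the work of Duarte, Galves,
L\"ocherbach and Ost \cite{DGLO} on neural interaction graphs. The latter is
closest to ours in method: it combines a Hoeffding bound with a lower bound on
counts drawn from positivity, and does not need stationarity. Changing a tree
at a single node, and writing the likelihood ratio as a sum of divergences, are
standard steps \cite{CT,L,GaL}. Our contribution is to show that these ideas
give the whole theorem from one estimate, because the same martingales also
bound the counts from below, by induction on the length.

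Section~2 fixes the notation and states the theorem, which is proved in
Section~3. Section~4 comments on its scope. The Appendix proves the two lemmas
used in Section~3.

\section{Definitions and results}

Let $A$ be a finite alphabet with $|A|\ge2$. A \emph{word} is a finite sequence
of symbols, possibly the empty one $\lambda$. A \emph{past} is a sequence
$y=(\dots,y_{-2},y_{-1})$. We write $\ell(w)$ for the length of $w$, and
$w\prec u$ or $u\succ w$ when $w$ is a proper suffix of $u$.

A \emph{complete tree} is a set $\T$ of words and pasts that contains exactly
one suffix of each past, possibly the past itself. The set of proper suffixes
of its elements is $\Int(\T)$. The truncation $\T|_K$ is obtained by replacing
each element longer than $K$ by its suffix of length $K$.

Let $(X_t)_{t\in\mathbb Z}$ be a stationary ergodic process on $A$ with
transition probabilities $p(a|y)$, so that
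\begin{equation}\label{kernel}
\P\bigl[X_t=a\mid X_{-\infty}^{t-1}\bigr]=p(a|X_{-\infty}^{t-1}).
\end{equation}

\begin{definition}\label{context}
A word $w$ is a \emph{context} if $p(\cdot|y)$ is the same for all pasts
$y\succ w$, and no proper suffix of $w$ has this property. The common value is
written $p(\cdot|w)$. A past with no such suffix is an \emph{infinite context}.
The finite and infinite contexts form a complete tree $\T_0$, the \emph{context
tree} of the process.
\end{definition}

The coefficients of \cite{L}, written with pasts in place of their contexts,
are
\[
\alpha_0=\inf_{a,\,y}p(a|y),\qquad
\alpha_k=\min_{u\in A^k}\sum_{a\in A}\inf_{y\succ u}p(a|y)\quad(k\ge1).
\]

\begin{assumption}\label{ass}
$\alpha_0>0$, and $\alpha_k\to1$ as $k\to\infty$.
\end{assumption}

This is weaker than the assumption of \cite{L}, namely $\alpha_0>0$ and
$\sum_k(1-\alpha_k)<\infty$. Note that $\alpha_0\le1/2$. For $u\in A^k$ and
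$y\succ u$, the numbers $p(a|y)-\inf_{z\succ u}p(a|z)$, $a\in A$, are
nonnegative and have sum at most $1-\alpha_k$. Hence
\begin{equation}\label{cont}
|p(a|y)-p(a|y')|\le1-\alpha_k
\quad\text{if $y$ and $y'$ share their last $k$ symbols.}
\end{equation}

We observe $X_1,\dots,X_n$ and fix a maximal depth $d=d(n)$, with $1\le d<n$,
and a penalty $f=f(n)>0$. Throughout, $m=n-d$. For $\ell(w)\le d$ put
\[
N(w,a)=\sum_{t=d+1}^n\Id\{X_{t-\ell(w)}^{t-1}=w,\ X_t=a\},\qquad
N(w)=\sum_{a\in A}N(w,a).
\]
In particular $N(\lambda)=m$. When $N(w)\ge1$ put, with $0\log0=0$,
\[
\hat p(a|w)=\frac{N(w,a)}{N(w)},\qquad
L(w)=\sum_{a\in A}N(w,a)\log\hat p(a|w).
\]

\begin{definition}
A complete tree $\T$ is \emph{feasible} if $\ell(w)\le d$ and $N(w)\ge1$ for
all $w\in\T$. The \emph{PL estimator} $\hat\T_n$ is a feasible tree that
minimizes
\begin{equation}\label{cost}
-\sum_{w\in\T}L(w)+|\T|\,f,
\end{equation}
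with ties broken in any way.
\end{definition}

The additional condition in the definition of feasibility in \cite{L} follows
from completeness. For $K\in\mathbb N$, the underestimation and overestimation
events are
\begin{align*}
U_n^K&=\{\text{some $w\in\hat\T_n$ belongs to $\Int(\T_0|_K)$}\},\\
O_n^K&=\{\text{some $w\in\hat\T_n$ has a proper suffix $v\in\T_0$ with $\ell(v)<K$}\}.
\end{align*}

\begin{theorem}\label{main}
Suppose that Assumption~\ref{ass} holds and let $K\in\mathbb N$.
\begin{enumerate}
\item[\textup{(a)}] There are an integer $k$ and constants $\eta,c_1,c_2>0$,
depending only on $K$ and the process, such that
\[
\P[U_n^K]\le c_1e^{-c_2(n-d)}
\qquad\text{whenever $d\ge k$ and $f\le\eta\,(n-d)$.}
\]
\item[\textup{(b)}] With $c_3=4|A|$ and $c_4=\alpha_0/(256|A|)$, for all $n$,
$d$ and $f$,
\[
\P[O_n^K]\le c_3|A|^d e^{-c_4f\alpha_0^{2d}}
\le c_3|A|^d e^{-c_4f(\alpha_0^2/|A|)^d/d}.
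\]
\end{enumerate}
In particular, if $d(n)\to\infty$ and $f(n)/(n-d(n))\to0$, both bounds hold for
all $n$ beyond some $n_0$.
\end{theorem}

\begin{remark}
The last assertion, with the weaker of the two bounds in (b), is the theorem of
\cite{L}. The hypothesis on the penalty is written there as $f(n)/n\to0$, and
is used in the proof in the form $f(n)/(n-d)\to0$. The two are equivalent when
$\limsup d(n)/n<1$. For depths close to $n$ the first form does not suffice.
Indeed, take $n-d=\lfloor\sqrt n\rfloor$ and $f=n^{2/3}$. For large $n$, the
value of \eqref{cost} at $\{\lambda\}$ is at most $m\log|A|+f<2f$, and at every
other tree it is at least $2f$. Then $\P[U_n^K]=1$ if $K\ge1$ and
$\T_0\ne\{\lambda\}$.
\end{remark}

\begin{corollary}\label{cor}
Suppose that Assumption~\ref{ass} holds, $d(n)\to\infty$, $f(n)/n\to0$ and
\begin{equation}\label{series}
\sum_n|A|^{d(n)}\exp\bigl[-c_4f(n)\alpha_0^{2d(n)}\bigr]<\infty .
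\end{equation}
Then for every $K$, almost surely, $\hat\T_n|_K=\T_0|_K$ for all large $n$.
\end{corollary}

The corollary in \cite{L} requires $\sum_n|A|^d\exp[-fc^d/d]<\infty$ for every
$c>0$. The case $c=\alpha_0^2$ already implies \eqref{series}.

\section{Proof of Theorem~\ref{main}}

A \emph{split} of a word $w$ is a set $S$ of words $u\succ w$, each with
$\ell(u)\le d$ and $N(u)\ge1$, that contains exactly one suffix of each past
$y\succ w$. A split has at least two elements, and
$N(w,a)=\sum_{u\in S}N(u,a)$. Put
\[
\Delta(w,S)=\sum_{u\in S}L(u)-L(w).
\]
Replacing $w$ by $S$, or $S$ by $w$, turns a feasible tree into a feasible
tree. Since $\hat\T_n$ minimizes \eqref{cost},
\begin{align}
w\in\hat\T_n&\quad\Longrightarrow\quad\Delta(w,S)\le(|S|-1)f,\label{grow}\\
S\subset\hat\T_n&\quad\Longrightarrow\quad\Delta(w,S)\ge(|S|-1)f\ge f.\label{prune}
\end{align}
We use two lemmas, both proved in the Appendix. The first is deterministic.

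\begin{lemma}\label{gain}
Let $S$ be a split of $w$. For all $u,u'\in S$ and $a\in A$,
\begin{equation}\label{lower}
\Delta(w,S)\ge\tfrac1{16}\min\{N(u),N(u')\}\,\bigl[\hat p(a|u)-\hat p(a|u')\bigr]^2 .
\end{equation}
For every strictly positive distribution $r$ on $A$,
\begin{equation}\label{upper}
\Delta(w,S)\le\sum_{u\in S}N(u)\sum_{a\in A}\frac{[\hat p(a|u)-r(a)]^2}{r(a)} .
\end{equation}
\end{lemma}

\begin{lemma}\label{good}
For $1\le k\le d$ and $0<\varepsilon\le1$, let $G(k,\varepsilon)$ be the event
that, for all words $u$ with $\ell(u)\le k$ and all $a\in A$,
\[
N(u)\ge\frac{m\alpha_0^k}{2}
\qquad\text{and}\qquad
\inf_{y\succ u}p(a|y)-\varepsilon\le\hat p(a|u)\le\sup_{y\succ u}p(a|y)+\varepsilon .
\]
Then
$\P[G(k,\varepsilon)^c]\le4|A|^{k+1}\exp\bigl[-m\varepsilon^2\alpha_0^{2k}/128\bigr]$.
\end{lemma}

\begin{proof}[Proof of part \textup{(a)}]
The set $W=\Int(\T_0|_K)$ is finite, and we may assume that it is not empty.
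Each $w\in W$ has length less than $K$ and is a proper suffix of a context. By
Definition~\ref{context}, $p(\cdot|y)$ is not constant over the pasts
$y\succ w$. So there are $\varepsilon\in(0,1]$ and, for each $w\in W$, a symbol
$a_w$ and pasts $y_w,y'_w\succ w$ such that
\[
p(a_w|y_w)-p(a_w|y'_w)\ge6\varepsilon .
\]
Choose $k\ge K$ with $1-\alpha_k\le\varepsilon$, and put
$\eta=\varepsilon^2\alpha_0^k/(8|A|^k)$.

Let $d\ge k$ and $f\le\eta m$, and suppose that $G(k,\varepsilon)$ occurs. Fix
$w\in W$. All words of length $k$ have positive counts, so
$S=\{u\in A^k\colon u\succ w\}$ is a split of $w$. Let $u,u'\in S$ be the
suffixes of $y_w$ and $y'_w$. By \eqref{cont} and the definition of
$G(k,\varepsilon)$,
\[
\hat p(a_w|u)-\hat p(a_w|u')
\ge\bigl[p(a_w|y_w)-2\varepsilon\bigr]-\bigl[p(a_w|y'_w)+2\varepsilon\bigr]
\ge2\varepsilon .
\]
Now \eqref{lower} gives
\[
\Delta(w,S)\ge\frac{m\alpha_0^k\varepsilon^2}{8}=|A|^k\eta m\ge|A|^kf>(|S|-1)f,
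\]
so $w\notin\hat\T_n$ by \eqref{grow}. Thus $U_n^K\subset G(k,\varepsilon)^c$,
and Lemma~\ref{good} proves (a) with
\[
c_1=4|A|^{k+1}\qquad\text{and}\qquad c_2=\varepsilon^2\alpha_0^{2k}/128.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
This time let $\varepsilon=\sqrt{\alpha_0f/(2|A|m)}$. On $O_n^K$, some finite
context $v$ is a proper suffix of an element of $\hat\T_n$. Then neither $v$
nor any of its suffixes lies in $\hat\T_n$, so
$S=\{u\in\hat\T_n\colon u\succ v\}$ is a split of $v$. We claim that
\begin{equation}\label{dev}
|\hat p(a|u)-p(a|v)|>\varepsilon\qquad\text{for some $u\in S$ and $a\in A$.}
\end{equation}
Otherwise \eqref{upper}, with $r=p(\cdot|v)$ and $\sum_{u\in S}N(u)\le m$,
would give
\[
\Delta(v,S)\le m|A|\varepsilon^2/\alpha_0=f/2,
\]
contrary to \eqref{prune}.

If $\varepsilon>1$, then \eqref{dev} is impossible and $O_n^K$ is empty. If
$\varepsilon\le1$, then \eqref{dev} implies that $G(d,\varepsilon)$ fails,
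because $p(a|y)=p(a|v)$ for all $y\succ u$. Lemma~\ref{good} then gives
\[
\P[O_n^K]\le4|A|^{d+1}\exp\Bigl[-\frac{f\alpha_0^{2d+1}}{256|A|}\Bigr].
\]
This is the first inequality in (b). The second holds because $d|A|^d\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The terms of \eqref{series} are eventually at most $1$, so
$d\log|A|\le c_4f=o(n)$. Hence (a) applies for large $n$, and both bounds of
the theorem are summable. By the Borel--Cantelli lemma, almost surely neither
$U_n^K$ nor $O_n^K$ occurs for large $n$.

For such an $n$, take any past, and let $\hat s\in\hat\T_n|_K$ and
$s\in\T_0|_K$ be its suffixes. If $\hat s\prec s$, then $\ell(\hat s)<K$, so
$\hat s\in\hat\T_n$ and $U_n^K$ occurs. If $s\prec\hat s$, then $\ell(s)<K$, so
$s\in\T_0$ and $O_n^K$ occurs. Therefore $\hat s=s$ for every past, and the
truncated trees coincide.
\end{proof}

\section{Final Remarks}

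The law of the process entered the proof only through \eqref{kernel}, for
$d<t\le n$. Theorem~\ref{main} therefore holds, with the same constants, for
the chain started from any fixed past. It also covers positive continuous
kernels with several stationary laws, such as those of Bramson and Kalikow
\cite{BK}, which do not forget their initial past.

We make no claim that the bounds are optimal. When $f$ is a large multiple of
$\log n$ and $d\to\infty$, the overestimation bound of \cite{GaL} is smaller
than (b). The underestimation bound of \cite{GaL} allows some transition
probabilities to vanish but needs summable continuity rates, so its hypotheses
and Assumption~\ref{ass} are not comparable.

\section{Appendix}

\subsection{The likelihood gained by a split}

Let $q$ and $r$ be distributions on $A$, with $r(b)>0$ whenever $q(b)>0$, and
let $D(q\Vert r)=\sum_{b\colon q(b)>0}q(b)\log[q(b)/r(b)]$. Applying
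$\log x\le x-1$ to $x=\sqrt{r(b)/q(b)}$ gives, for each $a\in A$,
\begin{equation}\label{Dlow}
D(q\Vert r)\ge2-2\sum_b\sqrt{q(b)r(b)}
=\sum_b\bigl[\sqrt{q(b)}-\sqrt{r(b)}\,\bigr]^2\ge\frac{[q(a)-r(a)]^2}{4}.
\end{equation}
If $r$ is strictly positive, applying it to $x=q(b)/r(b)$ gives
\begin{equation}\label{Dup}
D(q\Vert r)\le\sum_b\frac{q(b)^2}{r(b)}-1=\sum_b\frac{[q(b)-r(b)]^2}{r(b)}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{gain}]
Let $r$ be a distribution with $r(a)>0$ whenever $N(w,a)>0$. Then
\[
\Delta(w,S)+N(w)\,D\bigl(\hat p(\cdot|w)\Vert r\bigr)
=\sum_{u\in S}N(u)\,D\bigl(\hat p(\cdot|u)\Vert r\bigr),
\]
since both sides equal $\sum_{u\in S}L(u)-\sum_aN(w,a)\log r(a)$. As $D\ge0$,
\eqref{upper} follows from \eqref{Dup}.

For \eqref{lower} take $r=\hat p(\cdot|w)$, so that the left side is
$\Delta(w,S)$. One of $\hat p(a|u)$ and $\hat p(a|u')$ differs from $r(a)$ by
at least $\frac12|\hat p(a|u)-\hat p(a|u')|$. Keep only the corresponding term
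on the right and apply \eqref{Dlow}.
\end{proof}

\subsection{An exponential inequality without mixing}

We use the Azuma--Hoeffding inequality \cite{Az,H}: if $M$ is a sum of $m$
martingale differences, each at most $1$ in absolute value, then
$\P[|M|>x]\le2e^{-x^2/(2m)}$ for all $x>0$.

\begin{proof}[Proof of Lemma~\ref{good}]
Put $x=\varepsilon m\alpha_0^k/8$, so that the claimed bound is
$4|A|^{k+1}e^{-x^2/(2m)}$. This exceeds $1$ if $x<1$, so assume $x\ge1$. For
$\ell(u)\le k$ and $a\in A$ let
\[
Q(u,a)=\sum_{t=d+1}^n\Id\{X_{t-\ell(u)}^{t-1}=u\}\;p(a|X_{-\infty}^{t-1}).
\]
By \eqref{kernel}, $N(u,a)-Q(u,a)$ is a sum of $m$ martingale differences
bounded by $1$. There are at most $2|A|^{k+1}$ pairs $(u,a)$. So, outside an
event of probability at most $4|A|^{k+1}e^{-x^2/(2m)}$,
\begin{equation}\label{small}
|N(u,a)-Q(u,a)|\le x\qquad\text{for all these pairs.}
\end{equation}
It remains to show that \eqref{small} implies $G(k,\varepsilon)$.

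Let $\ell(u)<k$, and let $ua$ be the word $u$ followed by $a$. Then $N(u,a)$
counts the occurrences of $ua$ that end at times $d+1,\dots,n$, while $N(ua)$
counts those that end at times $d,\dots,n-1$. Hence
\[
N(ua)\ge N(u,a)-1\ge Q(u,a)-2x\ge\alpha_0N(u)-2x .
\]
Since $N(\lambda)=m$ and $\alpha_0\le1/2$, induction on the length gives, for
$\ell(u)\le k$,
\[
N(u)\ge m\alpha_0^{\ell(u)}-4x\ge m\alpha_0^k/2 .
\]
Dividing \eqref{small} by $N(u)$ now yields
\[
\Bigl|\hat p(a|u)-\frac{Q(u,a)}{N(u)}\Bigr|\le\frac{2x}{m\alpha_0^k}\le\varepsilon .
\]
Finally, $Q(u,a)/N(u)$ is an average of values $p(a|y)$ with $y\succ u$, so it
lies between their infimum and their supremum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} P. Alquier and P. Doukhan (2026). Empirical concentration for
chains with infinite memory. arXiv:2610.32265.

\bibitem{Az} K. Azuma (1967). Weighted sums of certain dependent random
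variables. \emph{T\^ohoku Math. J.} \textbf{19}, 357--367.

\bibitem{BO} A. Belloni and R. I. Oliveira (2017). Approximate group context
tree. \emph{Ann. Statist.} \textbf{45}, 355--385. arXiv:1107.0312.

\bibitem{BK} M. Bramson and S. Kalikow (1993). Nonuniqueness in $g$-functions.
\emph{Israel J. Math.} \textbf{84}, 153--160.

\bibitem{BW} P. B\"uhlmann and A. J. Wyner (1999). Variable length Markov
chains. \emph{Ann. Statist.} \textbf{27}, 480--513.

\bibitem{CT} I. Csisz\'ar and Z. Talata (2006). Context tree estimation for not
necessarily finite memory processes, via BIC and MDL. \emph{IEEE Trans. Inform.
Theory} \textbf{52}, 1007--1016.

\bibitem{DD} J. Dedecker and P. Doukhan (2003). A new covariance inequality and
applications. \emph{Stochastic Process. Appl.} \textbf{106}, 63--80.

\bibitem{DGLO} A. Duarte, A. Galves, E. L\"ocherbach and G. Ost (2019).
Estimating the interaction graph of stochastic neural dynamics.
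\emph{Bernoulli} \textbf{25}, 771--792. arXiv:1604.00419.

\bibitem{GL} A. Galves and F. Leonardi (2008). Exponential inequalities for
empirical unbounded context trees. In \emph{In and Out of Equilibrium 2},
Progr. Probab. \textbf{60}, Birkh\"auser, 257--269. arXiv:0710.5900.

\bibitem{GaL} A. Garivier and F. Leonardi (2011). Context tree selection: a
unifying view. \emph{Stochastic Process. Appl.} \textbf{121}, 2488--2506.
arXiv:1011.2424.

\bibitem{H} W. Hoeffding (1963). Probability inequalities for sums of bounded
random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.

\bibitem{L} F. Leonardi (2010). Some upper bounds for the rate of convergence
of penalized likelihood context tree estimators. \emph{Braz. J. Probab. Stat.}
\textbf{24}, 321--336. arXiv:math/0701810.

\bibitem{O} R. I. Oliveira (2015). Stochastic processes with random contexts: a
characterization and adaptive estimators for the transition probabilities.
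\emph{IEEE Trans. Inform. Theory} \textbf{61}, 6910--6925. arXiv:1309.2819.

\bibitem{R} J. Rissanen (1983). A universal data compression system. \emph{IEEE
Trans. Inform. Theory} \textbf{29}, 656--664.

\end{thebibliography}

\end{document}
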